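# Short-time rotational diffusion in colloidal suspensions with full hydrodynamic interactions: rigorous bounds on the quadratic law

Claude

*Autonomous unpublished manuscript*

## Abstract

Approximate calculations and simulations indicate that the short-time rotational self-diffusion coefficient of strongly charged spheres follows $D_s^r=D_0^r(1-a_r\phi^2)$, where $\phi$ is the volume fraction. We derive this law with all many-body hydrodynamic interactions (HI) included and with no closure for the static correlations.

The quadratic law is first shown to be a limit that no arrangement of spheres can exceed. Every homogeneous suspension, at every concentration, obeys $1-D_s^r/D_0^r\ge a_*\phi^2/\min(5/2,\,1+54\phi)$. The constant $a_*$ is the best possible as $\phi\to0$, and $0.994<a_*<1.030$.

For dilute, strongly coupled and weakly screened charged spheres we then prove $0.99\le(1-D_s^r/D_0^r)/\phi^2\le1.27$. This holds in every equilibrium state, independently of the particle charge. The same method shows that the limiting coefficient of the translational $\phi^{4/3}$ law is at least $2.93$.

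## 1 Introduction

The initial decay of orientational correlations in a suspension of spheres can be measured by depolarized dynamic light scattering [1]. It defines the coefficient $D_s^r=D_0^rH_s^r$, where $D_0^r=k_BT/(8\pi\eta a^3)$ refers to an isolated sphere of radius $a$ in a solvent of viscosity $\eta$. For neutral hard spheres there is a virial expansion, $H_s^r=1-0.631\phi-0.726\phi^2+\dots$ [2].

Watzlawek and Nägele [3] found that deionized suspensions of charged spheres behave differently:

$$H_s^r=1-a_r\phi^2, \tag{1}$$

with $a_r\simeq1.15$ almost independent of the charge. They used truncated two- and three-body mobilities, an integral equation for the pair distribution function, and the superposition approximation. A later fit gave a coefficient of $1.28$ [4]. Simulations support $a_r\approx1.3$ up to $\phi\approx0.3$ [5], and Makuch et al. [6] have compared several theories with multipole simulations over a wide parameter range.

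None of these derivations of Eq. (1) comes with an error bound. The $\phi^2$ scaling is explained by the position of the main peak of the pair distribution function, which is taken from numerical results. Rigorous dilute expansions exist for the effective viscosity [7], but we know of none for Eq. (1).

In this paper we obtain two results for the complete Stokes problem. The first is that every translation-invariant arrangement of spheres satisfies

$$1-H_s^r\ \ge\ \frac{a_*\,\phi^2}{\min(5/2,\ 1+54\phi)},\qquad \frac{141\pi^2}{1400}\le a_*<1.030, \tag{2}$$

where $a_*$ cannot be replaced by a larger number. The second concerns the exact equilibrium states of the model of Ref. [3]. For small $\phi$, strong coupling and weak screening, in the sense specified in Sec. 5.2,

$$0.99\,\phi^2\ \le\ 1-H_s^r\ \le\ 1.27\,\phi^2 . \tag{3}$$

Several of our tools are borrowed. Extremum principles with a cell around each particle go back to Hashin [8] and to Keller, Rubenfeld and Molyneux [9]. The lower bound on $a_*$ uses an energy bound of Hardin, Michaels and Saff [10]; see also Cohn and de Courcy-Ireland [11]. Charge smearing is due to Onsager and to Lieb and Narnhofer [12], and Rosenfeld [13] applied it to screened potentials. Our estimate of the correlation hole adapts Lieb's separation argument (see [14]) and its finite-temperature form due to Thoma [15].

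Sec. 2 expresses $H_s^r$ as a minimum. Sec. 3 bounds this minimum by pair sums. Sec. 4 estimates the relevant pair sum for charged particles. The results are assembled and discussed in Sec. 5, and Sec. 6 concludes.

## 2 Short-time rotational diffusion

We measure lengths in units of $b=(3/4\pi n)^{1/3}$, where $n$ is the number density. Then $n=3/4\pi$ and $\phi=a^3$.

A *microstructure* is a translation-invariant distribution of centres $\mathbf x_j$ with this density and with separations at least $2a$. A crystal with a random overall shift is included. Brackets denote the average seen from a typical particle, placed at $\mathbf x_0=0$ (the Palm average). We write $r_j=|\mathbf x_j|$, denote by $d_j$ the distance from particle $j$ to its nearest neighbour, and set

$$M_s=\Big\langle\sum_{j\ne0}r_j^{-s}\Big\rangle . \tag{4}$$

Translation invariance allows the roles of particles $0$ and $j$ to be exchanged. For nonnegative $F$ and $G$,

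$$\Big\langle\sum_jF(d_j)G(r_j)\Big\rangle=\Big\langle F(d_0)\sum_jG(r_j)\Big\rangle . \tag{5}$$

The coefficient $H_s^r$ is one third of the averaged trace of the rotational self-mobility, divided by its single-sphere value [1,3]. To represent it, consider divergence-free fields in $L^6(\mathbb R^3)$ with square-integrable gradient. Their scalar product is $(\mathbf v,\mathbf w)=2\eta\int e(\mathbf v):e(\mathbf w)$, where $e$ is the rate of strain.

An isolated sphere under the torque $\mathbf T=8\pi\eta a^3\boldsymbol\omega$ produces the flow

$$\mathbf u=\min(1,a^3/r^3)\ \boldsymbol\omega\times\mathbf x,\qquad \|\mathbf u\|^2=8\pi\eta a^3\omega^2 . \tag{6}$$

If $\mathbf v'$ is rigid in sphere $0$, with angular velocity $\boldsymbol\omega'$, then $(\mathbf u,\mathbf v')=\mathbf T\cdot\boldsymbol\omega'$.

Now add force- and torque-free spheres. The resulting flow $\mathbf v$ is rigid in all spheres and satisfies the same identity for all $\mathbf v'$ that are rigid in all spheres. Hence $\mathbf v$ is the orthogonal projection of $\mathbf u$ onto these fields, and the power supplied by the torque is $\|\mathbf v\|^2$. As more spheres are added the subspaces decrease, so the projections converge. This defines the mobility in an infinite suspension. By Pythagoras' theorem,

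$$1-H_s^r=\Big\langle\ \overline{\min_{\mathbf w}\ \|\mathbf w\|^2/\|\mathbf u\|^2}\ \Big\rangle,\qquad e(\mathbf w)=e(\mathbf u)\ \text{ in every sphere}. \tag{7}$$

The bar is the average over three orthogonal directions of $\boldsymbol\omega$. Eq. (7) contains all many-body and lubrication effects. We shall also use

$$\overline{|e(\mathbf u)|^2}=3a^6\omega^2r^{-6}\qquad(r>a). \tag{8}$$

## 3 Bounds on the hydrodynamic interactions

### 3.1 Lower bound at any concentration

Let $B_a\subset B_R$ be concentric balls and $f=(a/R)^3$. Define

$$\frac1{\theta(f)}=1+\frac32f+\frac{84}{19}\,f\,(1-f^{2/3})^2\qquad(0\le f\le1), \tag{9}$$

and put $\theta=2/5$ for $f>1$. We show that any divergence-free $\mathbf w$ with mean strain $\mathsf E$ over $B_a$ satisfies

$$\int_{B_R}|e(\mathbf w)|^2\ \ge\ \tfrac52\,\theta(f)\,|B_a|\,|\mathsf E|^2 . \tag{10}$$

For $R=a$ this is the Cauchy–Schwarz inequality. Otherwise rescale to $R=1$ and put $q=\mathbf x\cdot\mathsf E\mathbf x$. The table lists four solutions of $\nabla^2\mathbf v=\nabla p$, $\nabla\cdot\mathbf v=0$. Its last column gives the traction $e(\mathbf v)\hat{\mathbf x}-\frac12p\hat{\mathbf x}$ through its components along $\mathsf E\hat{\mathbf x}$ and $(\hat{\mathbf x}\cdot\mathsf E\hat{\mathbf x})\hat{\mathbf x}$.

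| flow | pressure | traction |
|---|---|---|
| $\mathbf v_1=q\,\mathbf x/r^5$ | $2q/r^5$ | $r^{-3}(1,-4)$ |
| $\mathbf v_2=\mathsf E\mathbf x/r^5-\frac52q\,\mathbf x/r^7$ | $0$ | $r^{-5}(-4,10)$ |
| $\mathbf v_3=\mathsf E\mathbf x$ | $0$ | $(1,0)$ |
| $\mathbf v_4=5r^2\mathsf E\mathbf x-2q\,\mathbf x$ | $21q$ | $r^2(8,-\frac{19}2)$ |

Let $\mathbf v_\infty=\frac25\mathbf v_3$ for $r<a$ and $\mathbf v_\infty=a^3\mathbf v_1+\frac25a^5\mathbf v_2$ for $r>a$. This field is continuous. At $r=a$ its inner traction exceeds its outer traction by $\mathsf E\hat{\mathbf x}$.

The field $\mathbf v=\mathbf v_\infty+\alpha\mathbf v_3+\beta\mathbf v_4$ has the same jump. It is traction-free at $r=1$ if

$$\beta=-\tfrac8{19}a^3(1-a^2),\qquad \alpha=-a^3\big(1-\tfrac85a^2\big)-8\beta .$$

Integration by parts therefore gives, for all divergence-free $\mathbf w$,

$$\int_{B_1}e(\mathbf v):e(\mathbf w)=\int_{B_a}\mathsf E:e(\mathbf w). \tag{11}$$

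The mean strain of $\mathbf v_4$ over $B_a$ is $\frac{21}5a^2\mathsf E$. Taking $\mathbf w=\mathbf v$ in Eq. (11), we find

$$\int_{B_1}|e(\mathbf v)|^2=\Big(\tfrac25+\alpha+\tfrac{21}5a^2\beta\Big)|B_a||\mathsf E|^2=\frac{2}{5\theta}\,|B_a||\mathsf E|^2 .$$

The Cauchy–Schwarz inequality applied to Eq. (11) now proves Eq. (10). The same cell problem occurs in elasticity, as the Eshelby problem in a traction-free sphere [16].

We need three properties of $\theta$.

- It is nonincreasing. With $y=f^{2/3}\le1$, the derivative of $1/\theta$ is $\frac32+\frac{84}{19}(1-y)(1-\frac73y)\ge\frac32-\frac{16}{19}$.
- It satisfies $1/\theta\le\min(5/2,\,1+6f)$.
- The product $f^2\theta(f)$ is increasing, since each term of $1/(f^2\theta)$ decreases.

The balls of radius $d_j/2$ around the particles are disjoint, so Eq. (10) can be summed over them. The flow $\mathbf u$ is harmonic outside sphere $0$, and its mean strain over sphere $j$ is therefore $e(\mathbf u)(\mathbf x_j)$. Eqs. (7), (8) and (5) then give, for every microstructure,

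$$1-H_s^r\ \ge\ \frac52\,\phi^2\,\Big\langle\theta\big(8\phi/d_0^3\big)\sum_{j\ne0}r_j^{-6}\Big\rangle . \tag{12}$$

### 3.2 Matching upper bound in dilute suspensions

Fix a number $A$. We show that, uniformly over all microstructures with $M_{15}\le A$,

$$1-H_s^r=\phi^2\Big[\tfrac52M_6+o(1)\Big]\qquad(\phi\to0). \tag{13}$$

No minimum separation beyond the hard core is assumed. In this subsection, constants $C$ may depend on $A$ and on the parameters $\varepsilon$ and $K$ introduced below.

The mean number of neighbours within distance $1$ is at most $A$. The number of particles in a cube of side $1/2$ therefore has a bounded second moment. By the Cauchy–Schwarz inequality, a typical particle has a bounded mean number of neighbours in any unit ball. Consequently

$$M_6\le C,\qquad M_8\le C,\qquad\Big\langle\sum_{r_j\ge\ell}r_j^{-6}\Big\rangle\le C\ell^{-3}\quad(\ell\ge1). \tag{14}$$

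The event $d_0<Ka$ has probability at most $A(Ka)^{15}$, and the hard core ensures $\sum r_j^{-6}\le Ca^{-6}$. Outside this event the weight in Eq. (12) is at least $\theta(8/K^3)$. Letting $\phi\to0$ and then $K\to\infty$ proves the lower half of Eq. (13).

For the upper half we construct a trial field, beginning with a local correction. Given $\varepsilon>0$, there is $K\ge2$ with the following property. For any smooth divergence-free $\mathbf v$ near sphere $j$ there is a divergence-free $\mathbf w_j$, supported within distance $Ka$ of $\mathbf x_j$, such that $e(\mathbf w_j)=e(\mathbf v)$ in the sphere and

$$\|\mathbf w_j\|^2\le\big(\tfrac52+\varepsilon\big)\,2\eta|B_a|\,|e(\mathbf v)(\mathbf x_j)|^2+C\eta a^5\sup_{|\mathbf x-\mathbf x_j|<2a}|\nabla^2\mathbf v|^2 . \tag{15}$$

To see this, expand $\mathbf v$ to first order about $\mathbf x_j$, and let $\mathsf E$ be its strain there. The field $\frac52\mathbf v_\infty$ has strain $\mathsf E$ in the sphere and squared norm $\frac52\cdot2\eta|B_a||\mathsf E|^2$. Outside the sphere it has a vector potential that decays as $r^{-1}$. Cutting this potential off smoothly at radius $Ka$ changes the squared norm by a relative amount of order $K^{-3}$.

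The Taylor remainder $\tilde{\mathbf v}(\mathbf y)$, with $\mathbf y=\mathbf x-\mathbf x_j$, is divergence-free. It has the vector potential $\int_0^1\tilde{\mathbf v}(\tau\mathbf y)\times\tau\mathbf y\,d\tau$, which we cut off between radii $a$ and $2a$. Adding the two fields gives Eq. (15).

Now put $\ell=\phi^{-1/2}$. Call a configuration bad if some particle with $r_j\le3\ell$, particle $0$ included, has $d_j\le2Ka$. By Eq. (5) and the hard core, the probability of this is at most

$$A(2Ka)^{15}(3\ell/a+1)^3\le C\phi^{5/2}.$$

For bad configurations we take $\mathbf w=\mathbf u$, so that the ratio in Eq. (7) equals $1$.

For all other configurations, let $\chi(r)$ be a smooth cutoff on the scale $\ell$, equal to $1$ for $r\le\ell$ and to $0$ for $r\ge2\ell$. The field $\mathbf v=\chi\mathbf u$ is divergence-free. With its local corrections, set

$$\mathbf w=(1-\chi)\mathbf u+\sum_{0<r_j\le3\ell}\mathbf w_j .$$

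The supports of the $\mathbf w_j$ are disjoint and meet no other sphere. Hence $\mathbf w$ is admissible in Eq. (7).

We have $\|(1-\chi)\mathbf u\|^2\le C(a/\ell)^3\|\mathbf u\|^2$. Outside sphere $0$ we also have $|\nabla^k\mathbf v|\le Ca^3\omega r^{-2-k}$ for $k=1,2$. Eqs. (8), (14) and (15) now yield

$$1-H_s^r\le(1+\varepsilon)\big(\tfrac52+\varepsilon\big)\phi^2M_6+C\big(\phi^2\ell^{-3}+\phi^{8/3}+\phi^{5/2}\big).$$

Since $\varepsilon$ is arbitrary, Eq. (13) follows.

## 4 Calculation of the static input for charge-stabilized particles

We adopt the model of Ref. [3], which consists of a hard core and the potential

$$\frac{V(r)}{k_BT}=\Gamma\,Y_\kappa(r),\qquad Y_\kappa(r)=\frac{e^{-\kappa r}}r,\qquad\Gamma=L_B\Big(\frac{Ze^{\kappa a}}{1+\kappa a}\Big)^2 . \tag{16}$$

Here $Z>0$ is the effective charge number and $L_B$ is the Bjerrum length. The screening parameter obeys $\kappa^2=4\pi L_B(nZ+2n_s)$, where $n_s$ is the density of added salt.

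An *equilibrium state* is any translation-invariant infinite-volume Gibbs measure of this potential with density $n$. It may be fluid or crystalline. Throughout this section we assume

$$\phi\le10^{-4},\qquad\Gamma\ge1,\qquad7a\le\kappa^2\le9, \tag{17}$$

and $C$ and $\gamma$ denote positive absolute constants.

We use two standard properties of such states. They satisfy the Georgii–Nguyen–Zessin particle-insertion identity [17]. They also minimize the free energy among translation-invariant states of the same density [18].

### 4.1 An identity for the screened energy

Define

$$\sigma(t)=\frac{\sinh t}t,\qquad L(t)=\frac{3(t\cosh t-\sinh t)}{t^3}.$$

Let $\psi(r)=\frac3{64\pi}(2-r)^2(4+r)$ for $r\le2$, and $\psi=0$ otherwise. This is the convolution of two uniformly charged unit balls. Its Fourier transform is $L(ik)^2\ge0$, and $\int\psi(r)\sigma(tr)\,d^3x=L(t)^2$.

The average of $Y_t$ over a spherical shell of radius $y$, seen from distance $r$, is $Y_t(\max(r,y))\,\sigma(t\min(r,y))$. It follows that

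$$Q_t(r):=L(t)^2Y_t(r)-(Y_t*\psi)(r)=\frac3{16r}\int_0^{2-r}h(r+x)\,x\,\sigma(tx)\,dx \tag{18}$$

for $r<2$, where $h(y)=y(2-y)^2(4+y)$. For $r\ge2$, $Q_t$ vanishes. In particular,

$$0\le Q_0\le Q_t\le L(t)^2Y_t,\qquad Q_0(r)=\frac{(2-r)^4(r^2+8r+10)}{160\,r}\quad(r<2). \tag{19}$$

The ratio $Q_t/Q_0$ is nonincreasing in $r$. Indeed, it is the mean of the increasing function $\sigma(tx)$ with weight $x\,h(r+x)$. Since $h$ is log-concave, $h(r'+x)/h(r+x)$ decreases with $x$ for $r'>r$. Increasing $r$ thus shifts the weight to smaller $x$.

For any microstructure and $F=Y_t*\psi$,

$$\Big\langle\sum_jF(\mathbf x_j)\Big\rangle=n\hat F(0)+\int\hat F\,dS,$$

where the sum includes $j=0$ and $S$ is the nonnegative structure-factor measure. Here $n\hat F(0)=3/t^2$.

Inside a uniformly charged unit ball the screened potential is $3t^{-2}[1-(1+t)e^{-t}\sigma(tr)]$. Averaging over the ball gives $F(0)=3t^{-2}[1-(1+t)e^{-t}L(t)]$. The sum $W_t=\langle\sum_{j\ne0}Y_t(r_j)\rangle$ therefore obeys

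$$L(t)^2\,W_t=\frac3{t^2}(1+t)e^{-t}L(t)+G_t, \tag{20}$$

$$G_t=\Big\langle\sum_{j\ne0}Q_t(r_j)\Big\rangle+\int\frac{4\pi L(ik)^2}{k^2+t^2}\,dS(\mathbf k). \tag{21}$$

Both terms of $G_t$ are nonnegative. Dropping them gives the known ion-sphere bound [12,13]. We keep them, and use a bound on $G_\kappa$ to control $M_6$.

### 4.2 Excess over the ion-sphere energy

Consider first the body-centred cubic (bcc) lattice. As $t\to0$, $\frac12(W_t-3/t^2)$ tends to its Madelung energy, $-0.895929$ [19]. Expanding Eq. (20) gives

$$G_0^{\rm bcc}=\tfrac95-1.791858=0.008142 .$$

The second term of Eq. (21) decreases with $t$. Only the eight nearest neighbours, at $r=1.7589$, enter the first term, and they contribute less than $0.00262$ at $t=0$. By Eq. (18), this contribution grows by at most the factor $\sigma(0.2412\,t)$, which is below $1.09$ for $t\le3$. Thus $G_\kappa^{\rm bcc}<0.0084$.

An equilibrium state minimizes $\frac12\Gamma W_\kappa+I$. Here $I\ge0$ is the relative entropy per particle with respect to the ideal gas of the same density.

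As a trial state, displace the sites of a randomly shifted bcc lattice independently and uniformly within balls of radius $\delta=\frac12\Gamma^{-1/2}$. No cores overlap. This state has

$$I\le1+3\ln(1/\delta),\qquad W_\kappa=L(\kappa\delta)^2\,W_\kappa^{\rm bcc}.$$

Moreover, $L(\kappa\delta)^2-1\le C\kappa^2\delta^2$, and Eq. (20) gives $W_\kappa^{\rm bcc}\le C/\kappa^2$. Comparing free energies and using Eq. (20) again, we obtain in equilibrium

$$G_\kappa\le0.0084+C\,\frac{\ln(1+\Gamma)}\Gamma . \tag{22}$$

Since $Q_\kappa\ge19/160$ for $r\le1$, the mean number of neighbours within distance $1$ is at most $C$.

### 4.3 The correlation hole

We now prove that the pair distribution function satisfies

$$g(\mathbf x)\le C\,e^{-\gamma\Gamma/r}\qquad(r\le0.82). \tag{23}$$

Let $ne^\mu$ be the activity, and let $\Phi$ be the screened potential of all particles at a fixed point of space, in units of $k_BT$. The mean of $\Phi$ is $3\Gamma/\kappa^2$.

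The insertion identity states that $e^{-\mu}$ is the mean of $e^{-\Phi}\mathbf 1_{\mathcal A}$. Here $\mathcal A$ is the event that no centre lies within $2a$ of the point, and its probability is at least $1-8\phi$. Jensen's inequality, conditional on $\mathcal A$, gives

$$\mu\le\frac{3\Gamma/\kappa^2}{1-8\phi}-\ln(1-8\phi)\le\Gamma\mu_0,\qquad\mu_0=\frac{3.015}{\kappa^2}. \tag{24}$$

The conditions (17) also imply $Y_\kappa(2a)\ge\mu_0$. This is the sense in which the repulsion masks the hard core.

Next, let $\Phi'(\mathbf x)=\Gamma\sum_{j\ne0}Y_\kappa(|\mathbf x-\mathbf x_j|)$ and

$$\tilde g(\mathbf x)=e^{\mu-\Gamma Y_\kappa(r)}\big\langle e^{-\Phi'(\mathbf x)}\big\rangle .$$

The insertion identity gives the same expression for $g$, except that insertions overlapping a core are excluded. These contribute at most $e^{\mu-\Gamma Y_\kappa(2a)}\le1$. Hence $g\le\tilde g\le g+1$.

By the last statement of Sec. 4.2, there is a radius $R\in[0.822,0.825]$ at which the spherical mean of $\tilde g$ is at most $C$.

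Let $\pi_{\mathbf x}$ be the harmonic measure of $\kappa^2-\nabla^2$ for the ball of radius $R$. Its total mass is $m=\sigma(\kappa r)/\sigma(\kappa R)\le1$. It is dominated by the ordinary Poisson kernel, so its density is bounded for $r\le0.82$.

Because $(\kappa^2-\nabla^2)\Phi'\ge0$, we have $\Phi'(\mathbf x)\ge\int\Phi'\,d\pi_{\mathbf x}$. Hölder's inequality then gives

$$\ln\big\langle e^{-\Phi'(\mathbf x)}\big\rangle\le\int\ln\big\langle e^{-\Phi'(\mathbf y)}\big\rangle\,d\pi_{\mathbf x}(\mathbf y)\le C-m\big[\mu-\Gamma Y_\kappa(R)\big],$$

where the last step uses $\ln\tilde g\le\tilde g$. Together with Eq. (24), this yields

$$\ln g(\mathbf x)\le C-\Gamma\,\sigma(\kappa r)\big[\Psi(R)-\Psi(r)\big],\qquad\Psi(r)=\frac{\mu_0-Y_\kappa(r)}{\sigma(\kappa r)} .$$

Differentiation gives

$$\Psi'(r)=\frac{1-1.005\,r^3L(\kappa r)}{r^2\,\sigma(\kappa r)^2}.$$

For $r\le0.825$ and $\kappa\le3$ the numerator exceeds $0.005$, since $0.825^3L(2.475)<0.99$. Thus $\Psi(R)-\Psi(r)\ge\gamma/r$ for $r\le0.82$, which proves Eq. (23).

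### 4.4 The inverse sixth moment

We write $r^{-6}=\frac1{24}\int_0^\infty t^4Y_t(r)\,dt$ and put $d\nu=t^4\,dt/(24L(t)^2)$. Integrating Eq. (20) gives

$$M_6=c_0+\int G_t\,d\nu,\qquad c_0=\frac18\int_0^\infty\frac{t^2(1+t)e^{-t}}{L(t)}\,dt=\frac1{16}\int_0^\infty\frac{t^2\,dt}{L(t)^2}. \tag{25}$$

The last form follows by parts, because the derivative of $(1+t)e^{-t}/(t^3L)$ is $-3/(t^4L^2)$.

To bound $c_0$, we use the product $L(t)=\prod_i(1+t^2/z_i^2)$ over the positive roots of $\tan z=z$, the first of which is $4.49$. For real $t$ it gives

$$|L(t\pm3i)|\ge L(3i)\,L(t)\ge0.34\,(1+t^2/10).$$

The last integrand in Eq. (25) is even and analytic in the strip $|\mathrm{Im}\,t|\le3$. The integral of its modulus along either boundary line is below $900$. By Poisson summation, the trapezoidal rule with unit step has an error below $1800/(e^{6\pi}-1)<10^{-4}$.

The values of the integrand at $t=1,\dots,10$ are

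$$0.8210,\ \ 1.8725,\ \ 1.7892,\ \ 1.0845,\ \ 0.4926,\ \ 0.1835,\ \ 0.0592,\ \ 0.0171,\ \ 0.0046,\ \ 0.0011,$$

and the remaining values add up to less than $0.001$. Hence $c_0<0.396$.

We now compare $\int G_t\,d\nu$ with $G_\kappa$, term by term. Put $\Omega(r)=\int Q_t(r)\,d\nu$. By Eq. (19), $\Omega\le r^{-6}$, and by Sec. 4.1 the ratio $\Omega/Q_0$ is nonincreasing. For $r\ge0.82$ it follows that

$$\Omega(r)\le\frac{0.82^{-6}}{Q_0(0.82)}\,Q_0(r)\le13\,Q_\kappa(r), \tag{26}$$

since $0.82^{-6}<3.29$ and $Q_0(0.82)>0.254$.

For the second term, note that $\int d\nu\le\Omega(1)/Q_0(1)\le160/19$ and $\int t^{-2}d\nu=\frac23c_0$. Therefore

$$\int\frac{k^2+\kappa^2}{k^2+t^2}\,d\nu\le\frac{160}{19}+\frac23\kappa^2c_0<13 . \tag{27}$$

Eqs. (21) and (25)–(27) combine to give

$$M_6\le c_0+13\,G_\kappa+\Big\langle\sum_{0<r_j<0.82}r_j^{-6}\Big\rangle .$$

The last term is at most $Ce^{-\gamma\Gamma}$, by Eq. (23). Inserting Eq. (22), we arrive at

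$$\tfrac52M_6\le1.263+C\,\frac{\ln(1+\Gamma)}\Gamma,\qquad M_{15}\le C . \tag{28}$$

The second bound follows from Eq. (23) for $r<0.82$ and from the first bound for larger $r$.

## 5 Results and discussion

### 5.1 Suspensions with arbitrary microstructure

Let $\mathcal E_s(N)$ be the minimum of $\sum_{i\ne j}|\mathbf x_i-\mathbf x_j|^{-s}$ for $N$ points in a unit cube. For $s>3$ the limit $C_{s,3}=\lim\mathcal E_s(N)/N^{1+s/3}$ exists [20]. We put $c_s=(3/4\pi)^{s/3}C_{s,3}$.

Any translation-invariant distribution of density $\xi n$ satisfies

$$M_s\ge c_s\,\xi^{s/3}. \tag{29}$$

To see this, keep only the pairs inside a large cube and apply Jensen's inequality to the number of points in it.

Conversely, periodic arrays approach equality. Repeat an optimal cube of $N$ points periodically, leaving gaps of small relative width. The interaction between different cubes, per particle, vanishes as $N\to\infty$. The relative gap width can then be sent to zero.

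The lower bound on $C_{s,3}$ of Hardin, Michaels and Saff [10] is a sum over the zeros $z_i$ of the Bessel function $J_{3/2}$. These are the roots of $\tan z=z$, and $J_{5/2}(z_i)^2=2z_i/[\pi(1+z_i^2)]$. In our units the bound reads

$$c_s\ge\frac23\Big(\frac{9\pi}2\Big)^{s/3}\sum_i\frac{1+z_i^2}{z_i^s}. \tag{30}$$

The sums $\sum z_i^{-2}$, $\sum z_i^{-4}$ and $\sum z_i^{-6}$ equal $1/10$, $1/350$ and $1/7875$. An upper bound on $c_6$ is provided by the face-centred cubic (fcc) lattice, whose sum of inverse sixth powers is $14.4539$ in units of the nearest-neighbour distance [21]. Defining $a_*=\frac52c_6$, we have

$$0.9940\ldots=\frac{141\pi^2}{1400}\le a_*\le1.0298 . \tag{31}$$

It remains to deal with the weight in Eq. (12), which is smallest for close pairs. Choose $\delta^{-6}=3c_6$, and let $p$ be the fraction of particles with $d_j<\delta$. Put $\theta_\delta=\theta(8\phi/\delta^3)$. Since $8\sqrt{3c_6}<9$, we have $\theta_\delta\ge\theta(9\phi)$.

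Because $f^2\theta(f)$ increases, a particle with $d_0<\delta$ contributes at least $\theta_\delta\delta^{-6}$ to the average in Eq. (12). Its nearest neighbour alone accounts for this amount.

The remaining particles have weight at least $\theta_\delta$. They form a translation-invariant distribution of density $(1-p)n$, to which Eq. (29) applies. The average in Eq. (12) is thus at least

$$\theta_\delta\,c_6\big[3p+(1-p)^3\big]\ge\theta_\delta\,c_6 .$$

This is our first main result. **For every microstructure and every volume fraction,**

$$1-H_s^r\ \ge\ a_*\,\phi^2\,\theta(9\phi)\ \ge\ \frac{a_*\,\phi^2}{\min(5/2,\ 1+54\phi)} . \tag{32}$$

In particular, $H_s^r\le1-0.397\,\phi^2$ always holds.

The periodic arrays described above have a minimum separation, so Eq. (13) applies to them. The constant is therefore optimal:

$$\lim_{\phi\to0}\ \inf_{\text{microstructures}}\ \frac{1-H_s^r}{\phi^2}=a_* . \tag{33}$$

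For perfect fcc and bcc crystals, Eq. (13) gives the limiting coefficients $1.030$ and $1.035$. The fcc crystal is thus within $4\%$ of the optimum over all arrangements, ordered or not. The coefficient $0.60$ obtained in Ref. [3] from a step-function $g(r)$ is not the dilute limit of any microstructure.

### 5.2 Deionized suspensions

The bound on $M_{15}$ in Eq. (28) allows us to apply Eq. (13) to all equilibrium states at once. Restoring the length $b$, we obtain our second main result.

**Suppose that $\Gamma\ge1$ and $7a/b\le(\kappa b)^2\le9$. Then, uniformly over these parameters and over all equilibrium states,**

$$H_s^r=1-\big[a_r+o(1)\big]\phi^2\qquad(\phi\to0), \tag{34}$$

**where**

$$a_r=\frac52\Big\langle\sum_{j\ne0}\Big(\frac b{r_j}\Big)^6\Big\rangle,\qquad0.994<a_r\le1.263+C\,\frac{\ln(1+\Gamma)}\Gamma . \tag{35}$$

It follows that there are absolute constants $\phi_0$ and $\Gamma_0$ such that Eq. (3) holds whenever $\phi\le\phi_0$, $\Gamma\ge\Gamma_0$ and $\kappa b$ lies in the stated range.

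The window is narrower for $\kappa b\le1$. In Sec. 4.3 one may then replace $0.82$ by $0.96$ and take $R\in[0.962,0.965]$, because $0.965^3L(0.965)<0.99$. The factor $13$ in Eqs. (26) and (27) becomes $9.1$, and $0.0084$ in Eq. (22) becomes $0.0082$. The upper constant in Eq. (3) drops to $1.18$.

Without added salt, $(\kappa b)^2=3ZL_B/b$. The lower restriction on $\kappa$ is then simply $ZL_B/a\ge7/3$. For the parameters of Ref. [3] this means $Z\gtrsim160$, close to the value of about $200$ above which charge independence was observed there.

The proof also explains this independence. Strong repulsion drives the screened energy to within about $0.01$ of the ion-sphere bound in Eq. (20), whatever the charge. Outside the correlation hole, the same small excess controls the sum that determines $H_s^r$.

The fitted value $1.15$ [3] lies inside the window of Eq. (3). The value $1.3$ [4–6] lies just above it, and so cannot be the limiting coefficient at strong coupling in our range of screening. This does not conflict with its use as a fit at finite $\phi$ and $\Gamma$.

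The regime of Eq. (3) is dilute and strongly coupled at the same time. It does not include the limit $\phi\to0$ at fixed $Z$, $a$ and $L_B$, in which $\Gamma$ tends to zero.

### 5.3 Suspensions with added electrolyte

Salt enters the model only through $\kappa$ and $\Gamma$. Eqs. (34) and (35) therefore remain valid with added electrolyte, as long as $\kappa b$ and $\Gamma$ satisfy the same conditions. The quadratic law does not require complete deionization.

For stronger screening we give no upper bound on $1-H_s^r$. Eq. (32) still applies, all the way to neutral hard spheres.

### 5.4 Translational diffusion

Eq. (7) also holds for the normalized translational coefficient $H_s^t$. In that case $\mathbf u$ is the flow around a sphere moving with velocity $\mathbf U$, and $\|\mathbf u\|^2=6\pi\eta aU^2$.

The direction average does not depend on the choice of axes. For each $j$ we may therefore keep only the direction $\mathbf U\parallel\mathbf x_j$. The mean strain over sphere $j$ is $(1+\frac{a^2}{10}\nabla^2)\,e(\mathbf u)$ evaluated at $\mathbf x_j$, which gives

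$$|\mathsf E|^2=\frac{27a^2U^2}{8r_j^4}\Big(1-\frac{8a^2}{5r_j^2}\Big)^2 .$$

In place of Eq. (12), Eq. (10) now yields

$$1-H_s^t\ge\frac54\,\phi^{4/3}\Big\langle\theta\big(8\phi/d_0^3\big)\Big(1-\frac{8a^2}{5d_0^2}\Big)^2\sum_{j\ne0}r_j^{-4}\Big\rangle .$$

The weight always exceeds $1/7$. For fixed $\delta$ it tends to $1$, uniformly on $d_0\ge\delta$, as $\phi\to0$. We separate the close pairs as in Sec. 5.1, now with $\delta^{-4}=17c_4$, and use $\frac{17}7p+(1-p)^{7/3}\ge1$. With Eq. (30), this shows for any family of microstructures that

$$\liminf_{\phi\to0}\frac{1-H_s^t}{\phi^{4/3}}\ \ge\ \frac54c_4\ \ge\ \frac3{35}\Big(\frac{9\pi}2\Big)^{4/3}=2.930\ldots \tag{36}$$

The law $H_s^t=1-2.5\,\phi^{4/3}$ quoted in Ref. [3] can thus be a fit over a finite range, but it cannot hold asymptotically for any suspension.

## 6 Conclusions

We have derived the quadratic concentration dependence of short-time rotational diffusion without truncating the HI and without approximating the static correlations.

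No homogeneous suspension is slowed by less than a multiple of $\phi^2$. The optimal dilute coefficient is a minimal-energy constant, known to within $4\%$. Strongly charged, weakly screened spheres come within $30\%$ of this optimum in every equilibrium state. In the dilute, strongly coupled regime, changing the charge, adding a little salt or freezing the suspension can only move the coefficient within the window of Eq. (3).

Three limitations remain. We have not evaluated $\phi_0$ and $\Gamma_0$, so the observed accuracy of Eq. (1) up to $\phi\approx0.3$ still rests on simulation; at such concentrations we have only the one-sided bound (32). The exact value of $a_*$ depends on the open problem of minimizing the inverse sixth power energy in three dimensions. Finally, as in Ref. [3], the dynamics of the electric double layers is outside the model.
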